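\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\TT}{\mathbb T}
\newcommand{\TC}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\GC}{\mathcal G}
\newcommand{\X}{\mathfrak X}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newenvironment{pf}{\par\noindent{\it Proof:} }{\hfill$\square$\par\medskip}

\begin{document}

\title{A short proof of Poisson Lie reduction in generalized geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hu's theorem that generalized complex and K\"ahler
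structures reduce under Hamiltonian actions of Poisson Lie groups. The action
need not preserve the structure, but its generators lie in the Dirac structure
induced on the level set, and this supplies all the invariance that is needed.
The same observation gives Hu's theorems on bi-Hamiltonian reduction and
$T$-duality, and shows that the double group occurring in them is always
abelian.
\end{abstract}
\maketitle

\section{Introduction}

In this article we reprove the reduction theorem of Hu \cite{Hu} by an argument
which involves no computation in a Poisson Lie group or its dual.

Reduction of generalized complex and K\"ahler structures \cite{Hitchin,
Gualtieri} was developed in \cite{BCG, Hu0, LT, SX, Vaisman}. A Poisson Lie
group does not in general preserve the structure on which it acts. Lu \cite{Lu}
showed that symplectic reduction is possible nonetheless, and the main theorem
of \cite{Hu} (theorems 3.15 and 3.21 there) extends this to generalized
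geometry. As in \cite{Hu}, a structure is called \emph{extended} when it lives
on an exact Courant algebroid $\TC M$ with no preferred splitting.

\medskip\noindent
{\bf Theorem \ref{main}.} {\it Let a connected Poisson Lie group $G$ act on an
extended complex manifold $(M,\J_1)$ in a Hamiltonian way, with moment map
$\mu:M\to\hat G$. Assume that the identity $\hat e$ is a regular value and that
$G$ acts freely and properly on $M_0=\mu^{-1}(\hat e)$. Then $Q=M_0/G$ carries
a natural extended complex structure. If $(\J_1,\J_2)$ is extended K\"ahler and
$G$ preserves $\J_2$, then $Q$ carries a natural extended K\"ahler structure.}
\medskip

In symplectic reduction \cite{MW}, the pull-back of the symplectic form to $M_0$
is closed and has the orbits in its kernel. It is therefore invariant, whether
or not the form on $M$ was. We argue in the same way. The generators of the
action are $\J_1\alpha$, where $\alpha$ is a $1$-form conormal to $M_0$. The
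section $\J_1\alpha+i\alpha$ lies in the $i$-eigenbundle $L_1$, and \emph{its
imaginary part vanishes on pulling back to $M_0$}. So the pull-back of $L_1$
contains the generators and, being involutive, is invariant. Its real vectors
are exactly the span of the generators, so this span is invariant too. After
that, the bracket on $Q$ and the integrability of both reduced structures come
from one fact: related sections have related brackets.

The proof in \cite{Hu} computes the brackets of the generators from the dressing
action and the Lie algebra of invariant forms on $\hat G$ (lemma 3.10), and
checks the invariance of three bundles, using the Maurer--Cartan equation (lemma
3.14). It constructs the bracket as a quotient by a null ideal (lemma 7.4). The
K\"ahler case takes a second exact sequence and a projected bracket (lemma 3.20
and theorem 3.21). None of these steps is needed here. Among the other
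approaches, \cite[theorems 5.2, 6.1]{BCG} assume that the structures are
invariant, which fails for $\J_1$. The theories of \cite{Zambon, BCMZ} need no
group, but they rest on basic sections or flat partial connections, and
compatibility of the structure with these is a hypothesis to be verified. We use
no reduction theorem from the literature.

The tools are known, and what we contribute is the way lemma \ref{key} puts them
together. Pull-back of Dirac structures goes back to \cite{Courant}; see
\cite{AR} for the complex case. That a Dirac structure containing the vertical
bundle descends, and the use of related sections to prove integrability, can be
found in \cite{FM, AAFM}. The section $\J_1\alpha+i\alpha$ already appears in
\cite[remark 3.12]{Hu}, as a complex symmetry of $M$. The orthogonal complement
used in the K\"ahler case is that of \cite{BCG, Hu}. Restricting to $M_0$ and
then adapting the splitting to the action is described in \cite{Cavalcanti}; see
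also \cite[corollary 7.5]{Hu} and \cite[\S5]{Zambon}.

The article is arranged as follows. We fix conventions in \S\ref{prelim} and
prove theorem \ref{main} in \S\ref{reduction}, using one standard lemma on
splittings which is proved in the appendix. In \S\ref{double} and
\S\ref{duality} we deduce the other two theorems announced in the introduction
of \cite{Hu}: reduction by a bi-Hamiltonian action of a double group $\tilde G$
(theorem \ref{bi}), and the $T$-duality equation
$\hat\pi^*\hat h-\pi^*h=d(\hat\Theta\wedge\Theta)$ (theorem \ref{tdual}). The
first holds without assuming factorizability. However, its hypotheses force
$\tilde G$ to be abelian, so the non-abelian duality proposed in \cite{Hu} does
not occur under them. This restriction does not concern theorem \ref{main}.

\section{Preliminaries}\label{prelim}

The material of this section is standard; see \cite{Gualtieri, BCG}. We omit
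complexification from the notation when a real bundle is intersected with a
complex one.

\subsection{}\label{courant}
A \emph{Courant algebroid} is a vector bundle with a non-degenerate symmetric
pairing, an anchor $a$ to the tangent bundle, and a bracket $*$ on sections
satisfying $u*(v*w)=(u*v)*w+v*(u*w)$ and
\begin{equation}\label{axioms}
a(u)\ip{v,w}=\ip{u*v,w}+\ip{v,u*w},\qquad u*v+v*u=a^*d\ip{u,v}.
\end{equation}
For a closed $3$-form $H$, the bundle $\TT M=TM\oplus T^*M$ is one, with
\begin{gather}
\ip{X+\xi,Y+\eta}=\xi(Y)+\eta(X),\notag\\
(X+\xi)*(Y+\eta)=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi+\iota_Y\iota_XH.
\label{bracket}
\end{gather}
This pairing is twice that of \cite{Hu}. An \emph{extended tangent bundle} is a
Courant algebroid $\TC M$ for which $0\to T^*M\to\TC M\to TM\to0$ is exact. A
\emph{splitting}, that is, an isotropic complement to $T^*M$, identifies it with
$\TT M$ for some \emph{twisting form} $H$. The other splittings are the graphs
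of $2$-forms $B$. Passing to the graph of $B$ replaces $H$ by $H+dB$ and
$X+\xi$ by $X+\xi-\iota_XB$.

An \emph{extended complex structure} is an orthogonal operator $\J$ on $\TC M$
with $\J^2=-1$ whose $i$-eigenbundle
\[
L=\{\J w+iw\mid w\in\TC M\}
\]
is involutive. Two commuting ones form an \emph{extended K\"ahler structure} if
$\ip{\GC\,\cdot,\cdot}$ is positive definite, where $\GC=-\J_1\J_2$.

\subsection{}\label{natural}
Let $f:M'\to M$ be smooth, and twist $\TT M$ by $H$ and $\TT M'$ by $f^*H$. The
sections $X+f^*\eta$ and $Y+\eta$ are \emph{$f$-related} if the vector fields
$X$ and $Y$ are. Every term of \eqref{bracket} is natural, so \emph{related
sections have related brackets}.

Let $M_0\subset M$ be a closed submanifold with conormal bundle
$N\subset\TC M|_{M_0}$, and put $E=N^\perp/N$. A splitting identifies $E$ with
$\TT M_0$, which we twist by the pull-back of $H$. A section $u$ of $\TC M$
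whose anchor is tangent to $M_0$ has a class $u_0\in\Gamma(E)$, and naturality
for the inclusion reads
\begin{equation}\label{restrict}
(u*v)_0=u_0*v_0 .
\end{equation}
All sections of $E$ arise in this way, so the bracket on $E$ is independent of
the splitting.

\subsection{}\label{actions}
An action of a Lie group $G$ by automorphisms of $\TC M$ is \emph{generated} by
sections $\X_\tau$, linear in $\tau\in\g$, if $\tau$ acts on sections by
$u\mapsto-\X_\tau*u$. The vector fields $X_\tau=a(\X_\tau)$ then generate the
action on $M$. As for any linear flow on a vector bundle, a real or complex
subbundle is preserved by $\exp(t\tau)$ for all $t$ if and only if its space of
sections is preserved by $\X_\tau*\,$. If $M_0$ is invariant, then $G$ acts on
$E$, and by \eqref{restrict} this action is generated by the classes
$(\X_\tau)_0$. We denote these again by $\X_\tau$.

\section{Reduction by Poisson Lie groups}\label{reduction}

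\subsection{}\label{setup}
Let $(M,\J)$ be an extended complex manifold and $M_0$ a closed submanifold such
that
\begin{equation}\label{star}
a\circ\J\text{ maps $N$ injectively into }TM_0 .
\end{equation}
Then $N\cap\J N=0$ and $\J N\subset N^\perp$. Hence $K=N\oplus\J N$ is an
isotropic subbundle, and $\J$ preserves $K$ and $K^\perp$. Put
\[
R=K/N\subset E,\qquad
D=\text{the image of }L\cap N^\perp\text{ in }E\otimes\mathbb C .
\]

\begin{lemma}\label{key}
$D$ is an involutive subbundle, and $R$ is its set of real vectors.
Consequently, an action of a connected group on $E$ which is generated by
sections of $R$ preserves both $D$ and $R$.
\end{lemma}
\begin{pf}
We have $L\cap N^\perp=\{\J w+iw\mid w\in K^\perp\}$. This is a subbundle, and
it maps isomorphically onto $D$ because $N\cap\J N=0$. So each section of $D$ is
$u_0$ for some $u\in\Gamma(L)$, and $D$ is involutive by \eqref{restrict}. The
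class of $\J w+iw$ is real exactly when $w\in N$, and it is then the class of
$\J w$. Thus $D\cap E=R$. Finally, generators lying in $R$ are sections of $D$.
So the action preserves $D$ by \S\ref{actions}, and hence preserves $D\cap E$.
\end{pf}

\subsection{}
Let $G$ be a connected Poisson Lie group with dual group $\hat G$. Each
$\tau\in\g=T^*_{\hat e}\hat G$ extends to a left invariant $1$-form
$\hat\theta_\tau$ on $\hat G$.

\begin{defn}[\cite{Hu}]\label{ham}
An action of $G$ on $\TC M$ is \emph{Hamiltonian} for $\J$, with \emph{moment
map} $\mu:M\to\hat G$, if it is generated by $\X_\tau=\J(\mu^*\hat\theta_\tau)$,
the action on $M$ is Poisson for the Poisson structure $a\circ\J|_{T^*M}$, and
$\mu$ is equivariant for the dressing action. On an extended K\"ahler manifold,
an action is \emph{$\J_1$-Hamiltonian} if it is Hamiltonian for $\J_1$ and
preserves $\J_2$, and symmetrically for $\J_2$.
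\end{defn}

The dressing action fixes $\hat e$, so $\mu^{-1}(\hat e)$ is invariant. We make
no other use of the Poisson condition or of equivariance.

\begin{theorem}\label{main}
Let the action of $G$ be Hamiltonian for $\J_1$. Assume that $\hat e$ is a
regular value of $\mu$ and that $G$ acts freely and properly on
$M_0=\mu^{-1}(\hat e)$, with quotient $\pi:M_0\to Q$.
\begin{enumerate}
\item There is a natural extended tangent bundle $\TC Q$, on which $\J_1$
induces an extended complex structure.
\item If $(\J_1,\J_2)$ is extended K\"ahler and $G$ preserves $\J_2$, then the
pair induces an extended K\"ahler structure on $\TC Q$.
\item If $G$ preserves a splitting of $\TC M$, then each connection on
$M_0\to Q$ determines a splitting of $\TC Q$.
\end{enumerate}
\end{theorem}
\begin{pf}
Since $\hat e$ is regular, $\tau\mapsto\mu^*\hat\theta_\tau$ identifies $\g$
with each fibre of $N$. The map $a\circ\J_1$ sends $\mu^*\hat\theta_\tau$ to
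$X_\tau$, so freeness gives \eqref{star}. Let $K$ and $R$ be the bundles of
\S\ref{setup} for $\J_1$. Let $L_j$ be the $i$-eigenbundle of $\J_j$, and $D_j$
the image of $L_j\cap N^\perp$ in $E\otimes\mathbb C$. Here $j=1$ in case (1)
and $j=1,2$ in case (2). The group preserves $D_1$ and $R$ by lemma \ref{key},
and it preserves $D_2$ because it preserves $L_2$ and $N$.

\smallskip\noindent\emph{The bundle.}
The generators span $R$, which is invariant and isotropic. By lemma
\ref{quotient}, the bundle $K^\perp/K=R^\perp/R$ descends to an extended tangent
bundle $\TC Q$, and (3) holds. Say that $u\in\Gamma(\TC M)$ \emph{lifts}
$u'\in\Gamma(\TC Q)$ if $u|_{M_0}$ lies in $K^\perp$ and is the pull-back of
$u'$ modulo $K$. By \eqref{restrict} and the same lemma,
\begin{equation}\label{lift}
\text{if $u,v$ lift $u',v'$, then $u*v$ lifts $u'*v'$.}
\end{equation}

\noindent\emph{The operators.}
The operator $\J_1$ acts on $K^\perp/K$. In case (2), the bundle
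$\J_2K^\perp=\GC K^\perp$ is the orthogonal complement of $K$ for the metric
$\ip{\GC\,\cdot,\cdot}$. Therefore
\[
K^\perp=K\oplus W,\qquad\text{where } W=K^\perp\cap\J_2K^\perp .
\]
Both $\J_1$ and $\J_2$ preserve $W\cong K^\perp/K$. Their restrictions are
orthogonal, commute, and satisfy the positivity condition. An eigenvector of
$\J_2$ which lies in $K^\perp$ lies in $W$. So, for each $j$, $L_j\cap K^\perp$
is a subbundle which maps onto the $i$-eigenbundle of $\J_j$ on $K^\perp/K$.
This eigenbundle is thus the image of $D_j\cap R^\perp$, and is invariant. Hence
$\J_j$ descends to $\TC Q$. Let $L_j'$ be its $i$-eigenbundle there.

\smallskip\noindent\emph{Integrability.}
Given $u',v'\in\Gamma(L_j')$, choose preimages of their pull-backs in
$\Gamma(L_j\cap K^\perp)$ and extend them to $u,v\in\Gamma(L_j)$. Then $u*v$ is
a section of $L_j$, and it lifts $u'*v'$ by \eqref{lift}. So $u'*v'$ is a
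section of $L_j'$.
\end{pf}

\begin{remark}
The group need not be compact, and in (2) it is enough that it preserve $D_2$.
Connectedness, which is also assumed in \cite[lemma 3.10]{Hu}, serves only to
make $D_1$ invariant. For a disconnected group this invariance has to be
assumed. For instance, the antipodal action of $\mathbb Z/2$ on the complex
manifold $\mathbb{CP}^1$ meets definition \ref{ham} trivially, but its quotient
is not orientable and so has no extended complex structure.
\end{remark}

\section{Bi-Hamiltonian actions}\label{double}

Let $(\tg,\g,\hg)$ be the Manin triple of $G$. Thus $\tg=\g\oplus\hg$ is a Lie
algebra with an invariant pairing, for which the subalgebras $\g$ and $\hg$ are
isotropic and dual to each other. Let $\tilde G$ be a connected group with Lie
algebra $\tg$, and let $(M,\J_1,\J_2)$ be extended K\"ahler.

\begin{defn}[\cite{Hu}]
An action of $\tilde G$ on $\TC M$ is \emph{bi-Hamiltonian} if the infinitesimal
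actions of $\g$ and $\hg$ are those of a $\J_1$-Hamiltonian action of $G$ and a
$\J_2$-Hamiltonian action of $\hat G$. Their moment maps are denoted
$\mu:M\to\hat G$ and $\hat\mu:M\to G$.
\end{defn}

A Courant algebroid is \emph{effective}, in the terminology of \cite{Hu}, when
its anchor is onto. The cotangent bundle then embeds in the kernel of the
anchor. The first part of the next theorem contains \cite[theorem 4.6]{Hu}.

\begin{theorem}\label{bi}
Consider a bi-Hamiltonian action for which
$M_0=\mu^{-1}(\hat e)=\hat\mu^{-1}(e)$ is a non-empty regular level set of both
moment maps. Assume that $\tilde G$ acts freely and properly on $M_0$. Let
$R_j\subset E$ be the image of $\J_jN$, and put $F=(R_1+R_2)^\perp$. Then
\begin{enumerate}
\item $F/\tilde G$ is an effective Courant algebroid on $\tilde Q=M_0/\tilde G$;
\item $\tilde G$ is abelian.
\end{enumerate}
\end{theorem}
\begin{pf}
Both structures satisfy \eqref{star}, and $R_1$, $R_2$ are spanned by the
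generators of $\g$, $\hg$ respectively. One-parameter subgroups tangent to $\g$
preserve $D_1$ by lemma \ref{key} and $D_2$ by hypothesis, and symmetrically for
$\hg$. So $\tilde G$ preserves each $D_j$, and hence each $R_j=D_j\cap E$.

(1) The bundles $R_j$ are isotropic, and they are dually paired because
\begin{equation}\label{positive}
\ip{\J_1\alpha,\J_2\alpha}=\ip{\GC\alpha,\alpha}>0
\qquad\text{for }0\ne\alpha\in N .
\end{equation}
So the pairing is non-degenerate on $R_1\oplus R_2$, and hence on $F$. The
annihilator of $a(F)$ is $(R_1\oplus R_2)\cap T^*M_0$, which is zero by
freeness. Thus the anchor is onto. Let $u,v$ be invariant sections of $F$ and
$\X$ a generator. Then $\X*u=0$, and \eqref{axioms} gives first $u*\X=0$ and
then $\ip{u*v,\X}=0$. So the invariant sections of $F$ are closed under $*$, and
$F/\tilde G$ inherits the axioms from $E$.

(2) The distributions $a(R_1)$ and $a(R_2)$ are invariant and the action is
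free, so $\g$ and $\hg$ are stable under $\mathrm{Ad}(\tilde G)$. Being
complementary ideals, they commute. For $\tau,\sigma\in\g$ and $\omega\in\hg$ we
get $\ip{[\tau,\sigma],\omega}=\ip{\tau,[\sigma,\omega]}=0$. Thus $\g$ is
abelian, and likewise $\hg$.
\end{pf}

\begin{remark}
Suppose also that theorem \ref{main} applies to $G$ and $\hat G$, with quotients
$Q$ and $\hat Q$. Since $R_j^\perp=R_j\oplus F$, lemma \ref{quotient} identifies
the sections of $F/\tilde G$, with their bracket, with the $\tilde G$-invariant
sections of $\TC Q$, and also with those of $\TC\hat Q$. This is
\cite[proposition 5.3]{Hu}; compare \cite[\S6]{CG}.
\end{remark}

\section{$T$-duality}\label{duality}

\subsection{}
Keep the hypotheses of theorem \ref{bi}. Assume that the groups are tori
$T,\hat T\subset\tilde T$ and that $\tilde T$ preserves a splitting of $\TC M$.
Let $H$ be the twisting form on $M_0$. Choose bases of the Lie algebras of $T$
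and $\hat T$, and write the corresponding generators on $M_0$ as
$\X_j=X_j+\xi_j$ and $\hat\X_k=\hat X_k+\hat\xi_k$. The matrix
$P_{jk}=\ip{\X_j,\hat\X_k}$ is invertible by \eqref{positive}. It is also
locally constant. Indeed, $\hat\X_k*\X_j$ is a section of $R_1$ with zero anchor
and so vanishes, as does $\X_j*\hat\X_k$, and their sum is $dP_{jk}$.

Choose a connection on $M_0\to\tilde Q$. Its two components $\Theta$ and
$\hat\Theta$ are connections on $\pi:M_0\to Q=M_0/T$ and
$\hat\pi:M_0\to\hat Q=M_0/\hat T$. Put
\[
\hat\Theta\wedge\Theta=\sum_{j,k}P_{jk}\,\hat\Theta_k\wedge\Theta_j .
\]
Let $B$ and $\hat B$ be the forms \eqref{B} for $(T,\Theta)$ and
$(\hat T,\hat\Theta)$. Their sum $\tilde B$ is the $\tilde T$-invariant form
used in \cite[theorem 5.8]{Hu}. It extends to an invariant form on $M$ by
averaging, and the choice of extension plays no role. We now recover the
$T$-duality equation of \cite{BEM}.

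\begin{theorem}\label{tdual}
Replace the splitting by the graph of $\tilde B$. The Courant algebroid on
$\tilde Q$ is unchanged, and the twisting forms $h$ and $\hat h$ then induced on
$Q$ and $\hat Q$ satisfy
\[
\hat\pi^*\hat h-\pi^*h=d(\hat\Theta\wedge\Theta).
\]
\end{theorem}
\begin{pf}
No splitting entered the definition of $F/\tilde T$. Moreover $\tilde B$
vanishes on pairs of horizontal vectors, so it induces the zero $B$-field on
$\tilde Q$.

Apply lemma \ref{quotient} to the new splitting and express the result in the
old one. We get $\pi^*h=H+dC$ and $\hat\pi^*\hat h=H+d\hat C$, where
\[
\iota_{X_j}C=\xi_j,\quad C=\tilde B=\hat B\text{ on }\ker\Theta;\qquad
\iota_{\hat X_k}\hat C=\hat\xi_k,\quad
\hat C=\tilde B=B\text{ on }\ker\hat\Theta .
\]
The bundle $\ker\Theta$ is spanned by the $\hat X_k$ and the horizontal vectors.
The forms $\hat C$ and $\hat B$ have the same contraction with each $\hat X_k$,
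and both vanish on horizontal pairs. So $\hat C-C$ restricts to zero on
$\ker\Theta$, and by symmetry on $\ker\hat\Theta$. Its only remaining components
are
\[
(\hat C-C)(\hat X_k,X_j)=\hat\xi_k(X_j)+\xi_j(\hat X_k)=P_{jk}.
\]
Hence $\hat C-C=\hat\Theta\wedge\Theta$.
\end{pf}

\section{Appendix: The reduced extended tangent bundle}

The following lemma is known \cite{BCG, Hu, Zambon, Cavalcanti}. We choose the
splitting before defining the bracket, so that no axioms have to be checked.

\begin{lemma}\label{quotient}
Let $G$ act on an extended tangent bundle $E$ over $M_0$, freely and properly on
the base, with quotient $\pi:M_0\to Q$. Assume that the action is generated by
sections $\X_\tau$ spanning an invariant isotropic subbundle $R$. Then
$\TC Q=(R^\perp/R)/G$ is an extended tangent bundle for a unique bracket with
the following property: if $u,v\in\Gamma(R^\perp)$ project to
$u',v'\in\Gamma(\TC Q)$, then $u*v$ lies in $R^\perp$ and projects to $u'*v'$.

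Suppose given a connection $\Theta$ and an invariant splitting of $E$, with
twisting form $H$ and $\X_\tau=X_\tau+\xi_\tau$. These determine a splitting of
$\TC Q$. Its twisting form satisfies $\pi^*h=H+dB$, where $B$ is the $2$-form
defined by
\begin{equation}\label{B}
\iota_{X_\tau}B=\xi_\tau,\qquad B(Y,Z)=0\ \text{ for }Y,Z\in\ker\Theta .
\end{equation}
\end{lemma}
\begin{pf}
Splittings of $E$ are the sections of an affine bundle on which $G$ acts. Its
quotient is an affine bundle over $Q$ and so has a section. Thus an invariant
splitting exists. Fix one, and a connection.

Since $R$ is isotropic, $\xi_\tau(X_\sigma)$ is skew in $\tau$ and $\sigma$, so
\eqref{B} defines a unique $2$-form. It is invariant, because it is determined
by $R$, $\ker\Theta$ and the splitting. The graph of $B$ is therefore an
invariant splitting, in which $\X_\tau=X_\tau$ and $G$ acts by its tangent and
cotangent maps. The twisting form $H'=H+dB$ is invariant. Invariance of the
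splitting also says that
\[
X_\tau*Y=[X_\tau,Y]+\iota_Y\iota_{X_\tau}H'
\]
is a vector field for every vector field $Y$. So $\iota_{X_\tau}H'=0$, and
$H'=\pi^*h$ for a closed form $h$.

Now $R$ is the vertical bundle and $R^\perp=TM_0\oplus\pi^*T^*Q$. Hence
$\TC Q=\TT Q$, with its usual pairing and anchor, and $u$ projects to $u'$
exactly when the two are $\pi$-related. By \S\ref{natural}, the $h$-twisted
bracket has the stated property. Every section of $\TC Q$ is the projection of a
section of $R^\perp$, so this property determines the bracket independently of
all choices.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AAFM} D. Aguero, A. Arsie, P. Frejlich and I. Mencattini,
\emph{Concurring reduction schemes for Dirac structures}, arXiv:2604.26196.

\bibitem{AR} D. Aguero and R. Rubio, \emph{Complex Dirac structures: invariants
and local structure}, arXiv:2105.05265.

\bibitem{BEM} P. Bouwknegt, J. Evslin and V. Mathai, \emph{$T$-duality: topology
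change from $H$-flux}, Comm. Math. Phys. 249 (2004), 383--415.

\bibitem{BCMZ} H. Bursztyn, A. S. Cattaneo, R. A. Mehta and M. Zambon,
\emph{Graded geometry and generalized reduction}, arXiv:2306.01508.

\bibitem{BCG} H. Bursztyn, G. R. Cavalcanti and M. Gualtieri, \emph{Reduction of
Courant algebroids and generalized complex structures}, Adv. Math. 211 (2007),
726--765.

\bibitem{Cavalcanti} G. R. Cavalcanti, \emph{Reduction of metric structures on
Courant algebroids}, arXiv:1203.0497.

\bibitem{CG} G. R. Cavalcanti and M. Gualtieri, \emph{Generalized complex
geometry and $T$-duality}, arXiv:1106.1747.

\bibitem{Courant} T. Courant, \emph{Dirac manifolds}, Trans. Amer. Math. Soc.
319 (1990), 631--661.

\bibitem{FM} P. Frejlich and I. M\u{a}rcu\c{t}, \emph{On dual pairs in Dirac
geometry}, Math. Z. 289 (2018), 171--200.

\bibitem{Gualtieri} M. Gualtieri, \emph{Generalized complex geometry}, D.Phil.
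thesis, Oxford, arXiv:math/0401221.

\bibitem{Hitchin} N. Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J.
Math. 54 (2003), 281--308.

\bibitem{Hu0} S. Hu, \emph{Hamiltonian symmetries and reduction in generalized
geometry}, arXiv:math/0509060.

\bibitem{Hu} S. Hu, \emph{Reduction and duality in generalized geometry}, J.
Symplectic Geom. 5 (2007), 439--473; arXiv:math/0512634. Statement numbers refer
to the preprint.

\bibitem{LT} Y. Lin and S. Tolman, \emph{Symmetries in generalized K\"ahler
geometry}, arXiv:math/0509069.

\bibitem{Lu} J.-H. Lu, \emph{Momentum mappings and reduction of Poisson
actions}, in Symplectic geometry, groupoids, and integrable systems, MSRI Publ.
20, Springer, 1991, 209--226.

\bibitem{MW} J. Marsden and A. Weinstein, \emph{Reduction of symplectic
manifolds with symmetry}, Rep. Math. Phys. 5 (1974), 121--130.

\bibitem{SX} M. Sti\'enon and P. Xu, \emph{Reduction of generalized complex
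structures}, arXiv:math/0509393.

\bibitem{Vaisman} I. Vaisman, \emph{Reduction and submanifolds of generalized
complex manifolds}, arXiv:math/0511013.

\bibitem{Zambon} M. Zambon, \emph{Reduction of branes in generalized complex
geometry}, J. Symplectic Geom. 6 (2008), 353--378.

\end{thebibliography}

\end{document}
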